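# Uniform and localized driving of a thermostatted Lorentz gas: entropy balance and current fluctuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a ring of $N$ cells of the finite-horizon Lorentz gas with a Gaussian thermostat. A fixed voltage may be spread uniformly over the ring, concentrated in a bounded number of cells, or distributed in any other way with bounded variation. We prove that the rescaled transfer operator converges, in the norm-resolvent sense, to a Smoluchowski operator whose potential may jump. This yields the steady state, the relaxation spectrum, all cumulants of the phase-space contraction, and the local entropy balance in stationary and non-stationary states. Uniform and localized driving turn out to be equivalent only to leading order in the voltage. At a given current they are the least and the most dissipative of all fields of one sign.

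## I. INTRODUCTION

Chaotic models of transport are kept out of equilibrium in two ways. Either a field and a thermostat act throughout a periodic system [1,2], or the forcing is confined to a boundary [3]. Vollmer, Tél and Mátyás [4] compared the two on a ring of multibaker cells, driving either every cell (their Model II) or a single one (Model III). Building on [5], they obtained for the coarse-grained Gibbs entropy the balance

$$\partial_t s=-\nabla j^{(s)}+\Phi^{(th)}+\sigma^{(irr)}.\tag{1}$$

They found that the mean phase-space contraction gives the flux $\Phi^{(th)}$ to the thermostat, and that it agrees with the entropy production $\sigma^{(irr)}$ only in steady states. They also found that the two models release the same flux at equal current. Their maps are piecewise linear, their calculation follows one step from a density that is constant on cells, and the last conclusion rests on an expansion in the localized drive.

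Less is known for mechanical systems. For the thermostatted Lorentz gas on a fixed torus, the steady state and Ohm's law [1,2], a spectral gap [7,8] and the fluctuation relation [9] have been proved. These results do not control a growing system with a non-periodic field. Dolgopyat, Szász and Varjú [10] proved convergence to skew Brownian motion for a small, compactly supported field in an infinite strip. Dolgopyat and Nándori [11] obtained the density profile of a field-free tube between reservoirs. The entropy production of field-free diffusion was derived at a physical level of rigor in [6]. The survey [12] describes how little is available once periodicity is lost.

Here we treat the Lorentz ring for every distribution of the driving with bounded variation. The total voltage $V$ need not be small, and the dynamics runs for $N^2$ or more collisions without any intermediate coarse graining. We prove (1), including the singular flux at a localized drive or a junction. For fields of one sign, the steady current $J$ and the total entropy production $JV$ obey the sharp bounds

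$$2D\tanh(V/2)\le J\le DV ,\qquad \frac{J^2}{D}\le JV\le 2J\,\mathrm{artanh}\frac{J}{2D},\tag{2}$$

where $D$ is the diffusion coefficient and the last bound is meant for $J<2D$. Models II and III are the two extreme cases.

The macroscopic formulas belong to the theory of one-dimensional diffusions [13], and stochastic systems with a localized "battery" are studied in [14,15]. What is new is their derivation from the billiard. The main step is a Fick law that holds in each cell, uniformly in $N$, even inside the battery. It uses the spaces of Demers and Zhang [7,8], the perturbation idea of Keller and Liverani [16], and the invariant density of an isokinetic particle in a potential [17].

Section II defines the model and proves the local Fick law. Section III takes the macroscopic limit and establishes the entropy balance. Section IV compares the different drivings and treats a junction. Section V discusses the scope of the results.

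## II. LOCAL TRANSPORT RELATIONS FOR THE DRIVEN LORENTZ GAS

### A. The model

Take a $\mathbb Z^2$-periodic array of disjoint convex scatterers with $C^3$ boundaries of positive curvature. Assume that every straight line enters a scatterer. Identifying $y$ modulo 1 gives a channel with cells $m\in\mathbb Z$. Identifying also $x$ modulo $N$ gives the ring. We put $\varepsilon=1/N$.

Let $M_m$ be the collision space of cell $m$, and normalize $d\mu\propto\cos\varphi\,dr\,d\varphi$ by $\mu(M_m)=1$. Time is counted in collisions. Without a field, the variance of the cell index grows like $2Dn$, with $D>0$ [18].

Between elastic collisions the particle has unit speed and obeys

$$\dot{\mathbf v}=E_N(x)\,(\mathbf e_x-v_x\mathbf v),$$

where $E_N$ is $N$-periodic. Let $T$ be the collision map. For weak fields the flights remain uniformly bounded. Fix $R$ such that a flight changes the cell index by at most $R$, and such that flights starting or ending in $M_m$ stay in $|x-m|\le R$. Define

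$$U_N(x)=-\int_0^xE_N,\qquad V_N=\int_0^NE_N,\qquad \delta_m=\|E_N\|_{C^2([m-2R,m+2R])},$$

and write $U_m=U_N(m)$. Our assumptions are:

**(E1)** $\delta_m\le\delta_*$ for all $m$, and $\sum_{m=0}^{N-1}\delta_m\le K$.

**(E2)** $V_N\to V$, and $U_N(N\xi)\to U(\xi)$ for almost every $\xi$.

The constant $\delta_*$ will depend only on the scatterers, while $K$ is arbitrary. By Helly's theorem, (E1) implies (E2) along a subsequence. The limit $U$ has locally bounded variation and satisfies $U(\xi+1)=U(\xi)-V$.

Up to an additive constant, every such $U$ occurs. It suffices to smooth $U(x/N)$ over a number of cells that is large but independent of $N$. In particular, any voltage can be applied within a bounded number of cells.

### B. Phase-space contraction and the particle current

The flow has divergence $-E_Nv_x$. Hence the Jacobian of $T$ with respect to $\mu$ is $e^{-w}$, where

$$w=\int_{\rm flight}E_N\,dx=U_N-U_N\circ T$$

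is the phase-space contraction. Densities evolve by $\mathcal Lf=(fe^w)\circ T^{-1}$. In the channel, the operator

$$\mathcal Ku:=e^{U_N}\mathcal L(e^{-U_N}u)=u\circ T^{-1}$$

therefore leaves constants invariant.

Write $f_m$ for the restriction of $f$ to $M_m$, and $\langle f_m\rangle$ for its integral. Let $j_m(f)$ be the net mass carried in one step from the cells $\le m$ to the cells $>m$. Then

$$\langle(\mathcal Lf-f)_m\rangle=j_{m-1}-j_m .\tag{3}$$

The measure $e^{-U_N}\mu$ is invariant under $T$ and under time reversal, which exchanges the flights $l\to l'$ and $l'\to l$. Thus $j_m(e^{-U_N})=0$. A superscript $\circ$ will mark field-free quantities.

### C. Known properties of the transfer operator

We use the strong and weak spaces $(\mathcal B,\|\cdot\|)$ and $(\mathcal B_w,|\cdot|_w)$ of [7,8] for one cell. A function $f$ is identified with the distribution $f\mu$. The following facts are taken from the literature. They hold for small $\delta_*$.

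**(P1)** $\mathcal B$ contains $C^1$ and embeds compactly in $\mathcal B_w$, with $|\cdot|_w\le\|\cdot\|$. The integral $\langle\cdot\rangle$ is bounded on $\mathcal B_w$. Multiplication by $\psi$ has norm at most $C\|\psi\|_{C^1}$ on both spaces [7,8].

**(P2)** There is $\theta<1$ such that, with maxima taken over $|l-m|\le nR$,

$$|(\mathcal L^nf)_m|_w\le C^{n+1}\max|f_l|_w,\qquad \|(\mathcal L^nf)_m\|\le C\theta^n\max\|f_l\|+C^{n+1}\max|f_l|_w .$$

**(P3)** There is $\nu\in(0,1]$ such that

$$|((\mathcal L-\mathcal L^\circ)f)_m|_w\le C\delta_m^\nu\max_{|l-m|\le R}\|f_l\| .$$

**(P4)** Define $L(k)$ on $\mathcal B$ by $\mathcal L^\circ(e^{ikm}\phi)=e^{ikm}L(k)\phi$. It is a trigonometric polynomial in $k$. For real $k\notin2\pi\mathbb Z$ its spectral radius is less than 1. Near $k=0$ it has a simple eigenvalue $z(k)=1-Dk^2+O(k^3)$, and the rest of its spectrum lies in a disc of radius less than 1. These are the spectral facts behind the local limit theorem [19,20].

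Property (P2) is Theorem 2.2 of [8], applied on a ring longer than the window and to $f$ restricted to that window. Its constants do not depend on the length of the ring. Indeed, the norms are suprema over single stable curves or pairs of nearby curves, and the estimates in Sec. 4 of [8] involve only the constants in the hypotheses (H1)–(H5) there. By Theorem 2.10 of [8], those depend only on the bounds for the force, the free path and the boundary curves.

Property (P3) concerns one flight. It follows from Theorems 2.3 and 2.11 of [8] on a ring of fixed length, after the field is cut off away from cell $m$.

By (P1), conjugation with $e^{U_N-U_m}$ transfers (P2) and (P3) to $\mathcal K$, with $\theta$ replaced by $\theta e^{\delta_*R}$. For sequences in $\mathcal B$ put

$$[u]=\sup_le^{-\gamma|l|}\|u_l\|,\qquad [u]_w=\sup_le^{-\gamma|l|}|u_l|_w .$$

For small $\gamma$ and $\delta_*$ there is then $\theta_1<1$ with

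$$[\mathcal K^nu]_w\le C^{n+1}[u]_w,\qquad[\mathcal K^nu]\le C\theta_1^n[u]+C^{n+1}[u]_w .\tag{4}$$

The same bounds hold for $\mathcal L^\circ$, and with $2\gamma$ in place of $\gamma$. Throughout Section II, constants depend only on the scatterers.

### D. The field-free channel

We first show that a field-free density is determined by its mean in one cell, its current at one place, and its rate of change.

**Lemma 1.** For small $\gamma$ there are a sequence $Y$ with $\langle Y_m\rangle=m$ and $\|Y_m\|\le C(1+|m|)$, a linear operator $G$, and $\alpha\in(0,1)$ such that every $u$ with $[u]<\infty$ satisfies

$$u=\langle u_0\rangle-D^{-1}j^\circ_0(u)\,Y+G(\mathcal L^\circ u-u).\tag{5}$$

Moreover,

$$[Gh]\le C[h],\qquad[Gh]_w\le C[h]^{1-\alpha}[h]_w^{\alpha}.\tag{6}$$

These statements also hold, with the same $G$, for the weight exponent $2\gamma$.

*Proof.* Let $\phi(k)$ be the analytic eigenvector for $z(k)$ with $\langle\phi(k)\rangle=1$, so that $\phi(0)=1$. Differentiating the mode $e^{ikm}\phi(k)$ at $k=0$ shows that $Y_m=m-i\phi'(0)$ is invariant under $\mathcal L^\circ$. This is the familiar steady state with a uniform gradient [21].

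The current of the mode has the form $e^{ikm}j(k)$, and (3) gives $z(k)-1=(e^{-ik}-1)j(k)$. Thus $j(k)=-iDk+O(k^2)$, and $j^\circ_m(Y)=-D$.

By (P4), for small $\gamma$ the operator $(L(k)-1)^{-1}$ is analytic in $|\mathrm{Im}\,k|\le3\gamma$, apart from a double pole on $2\pi\mathbb Z$. Integrating over one period, define

$$G^\pm_m=\frac1{2\pi}\int_{\mathrm{Im}\,k=\mp\gamma'}e^{ikm}(L(k)-1)^{-1}dk .$$

These kernels do not depend on $\gamma'\in(0,3\gamma]$, and $\|G^\pm_m\|\le C_{\gamma'}e^{\pm\gamma'm}$. Use this bound with $\gamma'=\gamma/2$ and with $\gamma'=3\gamma$. It shows that

$$\tilde Gh=G^+*(h1_{l\ge0})+G^-*(h1_{l<0})$$

satisfies $[\tilde Gh]\le C[h]$ for both weights. By construction $(\mathcal L^\circ-1)\tilde Gh=h$.

Now suppose that $\mathcal L^\circ u=u$ and $[u]<\infty$. Split $u=u^++u^-$ into its parts on $l\ge0$ and $l<0$. The sequence $b=(\mathcal L^\circ-1)u^+=-(\mathcal L^\circ-1)u^-$ has finite support. Fourier inversion on the lines $\mathrm{Im}\,k=\mp3\gamma$ gives $u=(G^+-G^-)*b$.

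Up to a constant factor, this is the residue at $k=0$ of $e^{ikm}\phi(k)$ times a scalar function with a pole of order at most two. Hence $u$ is a linear combination of $1$ and $Y$. Define $Gh$ by subtracting from $\tilde Gh$ the combination of $1$ and $Y$ that makes the mean and the current at $0$ vanish. This proves (5) and the first bound in (6).

For the second bound, let $u=Gh$. Then

$$(\mathcal L^\circ)^nu=u+\sum_{l<n}(\mathcal L^\circ)^lh .$$

The mean and the current of this sequence at $0$ are at most $C^{n+1}[h]_w$. Its image under $\mathcal L^\circ-1$ is $(\mathcal L^\circ)^nh$. Applying (5) to it and using (4), we find

$$[u]_w\le C\theta_1^n[h]+C^{n+1}[h]_w .$$

Optimizing over $n$ gives (6). ∎

### E. Fick's law in a single cell

For a sequence $u$ with $[u]<\infty$, define

$$p_m=\langle u_m\rangle,\quad r_m=u_m-p_m,\quad d_m=p_{m+1}-p_m,\quad q_m=e^{U_m}j_m(e^{-U_N}u).$$

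With $h=\mathcal Ku-u$, put

$$H_m=\sup_le^{-\gamma|l-m|}\|h_l\|,\qquad \beta_m=\Big(\sup_le^{-\gamma|l-m|}\delta_l^\nu\Big)^\alpha .$$

**Lemma 2.** If $\delta_*$ is small enough, then for every $m$

$$\|r_m\|+|d_m|\le C(|q_m|+H_m),\tag{7}$$

$$|Dd_m+q_m|\le C\beta_m|q_m|+CH_m.\tag{8}$$

*Proof.* We may take $m=0$. Subtracting a constant from $u$ changes neither $h$ nor $q$, so we may also assume $p_0=0$.

Let $g=(\mathcal L^\circ-\mathcal K)u$. By (P3),

$$[g]\le C[u],\qquad[g]_w\le C\delta_*^\nu[u],\qquad|j_0^\circ(u)-q_0|\le C\beta_0[u].$$

Equation (5) reads

$$u=-D^{-1}j_0^\circ(u)Y+Gh+Gg.\tag{9}$$

With (6), this gives

$$[u]_w\le C(|q_0|+H_0)+C\delta_*^{\nu\alpha}[u].$$

On the other hand, $u=\mathcal K^nu-\sum_{l<n}\mathcal K^lh$. Fixing $n$ with $C\theta_1^n\le1/2$ in (4) gives $[u]\le C([u]_w+H_0)$. For small $\delta_*$ the two inequalities combine to $[u]\le C(|q_0|+H_0)$, which contains (7).

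In the norms with exponent $2\gamma$, the weak norm of $g$ is at most $C\beta_0^{1/\alpha}[u]$. Hence (6) gives $|\langle(Gg)_1\rangle|\le C\beta_0[u]$. Taking the mean of (9) over cell 1 proves (8). ∎

The relative error in (8) is small everywhere, and it vanishes on average. Indeed, (E1) and Jensen's inequality give

$$\beta_m\le\beta_*:=\delta_*^{\nu\alpha},\qquad \varepsilon\sum_{m=0}^{N-1}\beta_m\le C(K/N)^{\nu\alpha}.\tag{10}$$

## III. THE MACROSCOPIC LIMIT

### A. Convergence of the transfer operator

For densities on the ring we use the norm

$$\|f\|_N^2=\varepsilon\sum_{m=0}^{N-1}\|f_m\|^2$$

and its weak analogue $|f|_N$. Let $\pi f\in L^2(0,1)$ be the step function with values $\langle f_m\rangle$. Conversely, let $\iota\rho$ be the density that equals, on $M_m$, the average of $\rho$ over $[m\varepsilon,(m+1)\varepsilon]$.

To count the current, put $\mathcal L_\zeta f=\mathcal L(e^{\zeta\varepsilon\chi}f)$, where $\chi$ is the change of cell index in one flight. Its macroscopic counterpart acts on 1-periodic functions $\rho$ by

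$$A_\zeta\rho=-e^{\zeta\xi}J',\qquad J=-De^{-U}u',\qquad u=e^{U-\zeta\xi}\rho .\tag{11}$$

The domain consists of those $\rho$ for which $u$ and $J$ are locally in $H^1$. For smooth $U$, one has $A_0\rho=D(\rho'+U'\rho)'$.

The operator $A_\zeta$ is a Sturm–Liouville operator with quasi-periodic boundary conditions. It has compact resolvent and generates an analytic semigroup. For real $\zeta$ this semigroup is positive and irreducible. By the Krein–Rutman theorem there is then a simple, strictly dominant eigenvalue $\Lambda(\zeta)$ with positive left and right eigenfunctions.

**Theorem 1.** There are $\delta_*,c,c_1>0$, depending only on the scatterers, such that the following holds under (E1) and (E2) whenever $\zeta_N\to\zeta\in\mathbb C$.

(a) If $\lambda_N\to\lambda\notin\mathrm{spec}\,A_\zeta$, then in operator norm

$$\big\|\varepsilon^2(1+\varepsilon^2\lambda_N-\mathcal L_{\zeta_N})^{-1}-\iota(\lambda-A_\zeta)^{-1}\pi\big\|\to0 .$$

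(b) There is $\Lambda_0$ such that, for large $N$, the spectrum of $\mathcal L_{\zeta_N}$ lies in

$$\Omega_N=\{|z|<1-c_1\}\cup\{|z-1|<\Lambda_0\varepsilon^2\}\cup\{|z-1|<c,\ |\arg(z-1)|>3\pi/4\}.$$

Outside $\Omega_N$ the resolvent has norm $O(|z-1|^{-1})$, uniformly in $N$.

*Proof.* We drop the index on $\zeta_N$ and $\lambda_N$. Constants $C$ depend only on the scatterers, once $N$ is large. Constants $C'$ may also depend on $K$, on $\zeta$ and, in Step 2, on a bound for $\lambda$.

*Step 1: an energy estimate near $z=1$.* Suppose that

$$(1+\varepsilon^2\lambda-\mathcal L_\zeta)f=\varepsilon^2g,\qquad\varepsilon^2|\lambda|\le c.\tag{12}$$

Lift $f$ to the channel and set $u_m=e^{U_N-\zeta m\varepsilon}f_m$. Define $\tilde g$ from $g$ in the same way. Then $h=\mathcal Ku-u=\varepsilon^2(\lambda u-\tilde g)$. With $J_m=Ne^{-U_m}q_m$, equation (3) becomes

$$N(J_m-J_{m-1})=-\langle e^{-U_N}(\lambda u-\tilde g)_m\rangle=-e^{-\zeta m\varepsilon}\langle\lambda f_m-g_m\rangle .\tag{13}$$

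A shift by $N$ cells multiplies $u$, $p$, $q$ and $h$ by $e^{-V_N-\zeta}$. Put

$$b=V_N+2\,\mathrm{Re}\,\zeta,\qquad\omega_m=e^{-U_m+bm\varepsilon},\qquad\|u\|_\omega^2=\varepsilon\sum_{m=0}^{N-1}\omega_m\|u_m\|^2,$$

and use the same notation for scalar sequences. The summands are periodic in $m$. For small $\delta_*$ and large $N$ we have $|\ln(\omega_{m+1}/\omega_m)|\le\gamma$, and therefore $\|H\|_\omega\le C\|h\|_\omega$.

Write

$$P=\|p\|_\omega,\qquad I=N\|q\|_\omega,\qquad\Gamma=\|\tilde g\|_\omega,\qquad Q^2=|\lambda|P^2+I^2 .$$

By (7),

$$\|r\|_\omega+\|d\|_\omega\le C\big(\varepsilon I+\varepsilon^2|\lambda|\,\|u\|_\omega+\varepsilon^2\Gamma\big).$$

Since $\|u\|_\omega\le CP+\|r\|_\omega$, for small $c$ we obtain

$$\|u\|_\omega\le C(P+\varepsilon I+\varepsilon^2\Gamma).\tag{14}$$

Because $\varepsilon|\lambda|P\le\sqrt c\,Q$, Lemma 2 now yields

$$N(\|r\|_\omega+\|d\|_\omega)\le C(Q+\varepsilon\Gamma),\qquad N\|Dd+q\|_\omega\le C(\beta_*+\sqrt c)Q+C\varepsilon\Gamma.\tag{15}$$

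Multiply (13) by $\varepsilon e^{bm\varepsilon}\bar p_m$ and sum over a period. Summation by parts produces no boundary term, and the left side becomes

$$-N\sum_m\omega_mq_m\big(\bar d_m+(e^{b\varepsilon}-1)\bar p_{m+1}\big)=\frac{I^2}{D}+O\big(IN\|Dd+q\|_\omega+|b|IP\big).$$

The right side is

$$-\lambda P_1^2+O\big(|\lambda|P\|r\|_\omega+P\Gamma\big),\qquad P_1^2=\varepsilon\sum_m\omega_m\langle (e^{U_m-U_N})_m\rangle|p_m|^2 ,$$

and $P_1^2$ lies between $P^2/2$ and $2P^2$. Inserting (15), we get

$$|\lambda P_1^2+I^2/D|\le C(\beta_*+\sqrt c)Q^2+C|b|IP+C(P+\varepsilon Q)\Gamma.\tag{16}$$

For $|\arg\lambda|\le3\pi/4$ the left side is at least $c_2Q^2$, where $c_2\le1/D$ depends only on $D$. Fix $c$, and reduce $\delta_*$, so that $C(\beta_*+\sqrt c)\le c_2/4$.

We have $P\le Q|\lambda|^{-1/2}$ and $\varepsilon\le|\lambda|^{-1/2}$. So for $\lambda$ in this sector with $|\lambda|\ge\Lambda_0(K,\zeta)$, inequality (16) gives $Q\le C\Gamma|\lambda|^{-1/2}$. By (14),

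$$\|f\|_N\le C'\|g\|_N/|\lambda|.\tag{17}$$

For bounded $\lambda$ of any argument, (16) gives instead $I\le C'(P+\Gamma)$.

*Step 2: compactness.* Consider solutions of (12) with convergent $\lambda$ and $\zeta$, and with $\|f\|_N$ and $\|g\|_N$ bounded. Along a subsequence, $\pi g$ converges weakly to some $g_\infty$.

By Step 1, (13) and (15), the piecewise linear interpolations of $p_m$ and $J_m$ are locally bounded in $H^1$. Along a further subsequence they converge locally uniformly to functions $u$ and $J$.

Since $\max_m\|f_m\|\le\sqrt N\|f\|_N$, and likewise for $g$, inequality (7) gives $\|r_m\|=O(\varepsilon)$ uniformly over a period. Thus

$$\max_{0\le m\le N}\big(\|u_m-u(m\varepsilon)\|+|J_m-J(m\varepsilon)|\big)\to0.\tag{18}$$

By (8) and (10), the average of $N|Dd_m+q_m|$ over a period tends to zero. With (E2), this gives $Du'=-e^UJ$.

Put $\rho=e^{\zeta\xi-U}u$, which is periodic. On $M_m$ the functions $U_N$ and $U_m$ differ by $O(\delta_m)$ in $C^1$, so $\|f-\iota\rho\|_N\to0$. Passing to the limit in (13) gives $(\lambda-A_\zeta)\rho=g_\infty$.

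*Step 3: proof of (a).* By (P2), for large $N$,

$$\|\mathcal L_\zeta^nf\|_N\le C\theta^{2n/3}\|f\|_N+C^{n+1}|f|_N.\tag{19}$$

Here the factor $(2nR+1)^{1/2}e^{|\zeta|nR\varepsilon}$, which comes from the window and the counting weight, has been absorbed in the exponent. By (P1) and Hennion's theorem [22], $z-\mathcal L_\zeta$ is Fredholm of index zero for $|z|>\theta^{2/3}$. In this range an a priori bound therefore implies invertibility.

Let $\lambda\notin\mathrm{spec}\,A_\zeta$. If there were solutions of (12) with $\|f\|_N=1$ and $\|g\|_N\to0$, Step 2 would produce an eigenfunction of $A_\zeta$ with eigenvalue $\lambda$. So the rescaled resolvents exist and are uniformly bounded.

For any bounded sequence $g$, Step 2 gives $\|f-\iota(\lambda-A_\zeta)^{-1}g_\infty\|_N\to0$ along a subsequence. As $(\lambda-A_\zeta)^{-1}$ is compact, we may replace $g_\infty$ by $\pi g$. This proves (a).

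*Step 4: the region away from $z=1$.* The union of the spectra of $L(k)$ over real $k$ is compact and meets the unit circle only at 1. Choose $c_1\le c/10$, with $1-c_1>\theta^{1/2}$, such that this union misses

$$Z=\{|z|\ge1-c_1,\ |z-1|\ge c\}.$$

Large $|z|$ are covered by the Neumann series, so let $z$ range over a bounded part of $Z$. The Fourier coefficients of $(z-L(k))^{-1}$ decay exponentially. Hence $S=(z-\mathcal L^\circ)^{-1}$ is bounded in $\|\cdot\|_N$, uniformly in $N$. The identity

$$S=z^{-n}S(\mathcal L^\circ)^n+\sum_{l<n}z^{-l-1}(\mathcal L^\circ)^l$$

and (19) give

$$|Sy|_N\le C\theta^{n/6}\|y\|_N+C^{n+1}|y|_N .$$

Let $(z-\mathcal L_\zeta)f=g$. Iterating this equation and using (19) gives $\|f\|_N\le C(|f|_N+\|g\|_N)$. We also have $f=Sg+S(\mathcal L_\zeta-\mathcal L^\circ)f$, so by (P3)

$$|f|_N\le C\|g\|_N+\big(C\theta^{n/6}+C^{n+1}(\delta_*^\nu+|\zeta|\varepsilon)\big)\|f\|_N .$$

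Choose first $n$ large, then $\delta_*$ small, then $N$ large. We obtain $\|f\|_N\le C\|g\|_N$ on $Z$. Together with (17), this proves (b). ∎

### B. Densities, currents and their fluctuations

We consider positive $C^1$ initial densities $f^N$ of total mass $N$, with $\|f^N\|_N$ bounded and $\pi f^N\to\rho_0$ weakly. Let $\rho(t)=e^{tA_0}\rho_0$, with $u(t,\xi)$ and $J(t,\xi)$ given by (11). For $t=\infty$ these denote the stationary solution.

**Theorem 2.** Assume (E1) and (E2).

(a) For large $N$, the eigenvalue 1 of $\mathcal L$ is simple, and the spectral gap is of order $N^{-2}$. The eigenvector is the unique physical (SRB) measure. In bounded sets, the rescaled eigenvalues $N^2(z-1)$ converge with multiplicity to those of $A_0$.

(b) If $n/N^2\to t\in(0,\infty]$ and $f=\mathcal L^nf^N$, then

$$\max_{0\le m<N}\big(\|(e^{U_N}f)_m-u(t,m\varepsilon)\|+|Nj_m(f)-J(t,m\varepsilon)|\big)\to0 .$$

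The statement for $t=\infty$ also holds for the steady state itself.

(c) Let $\Xi_n=\varepsilon\sum_{l<n}\chi\circ T^l$ be the number of turns around the ring. For real $\zeta$,

$$\lim_{N\to\infty}\lim_{n\to\infty}\frac{N^2}{n}\ln\int e^{\zeta\Xi_n}d\mu=\Lambda(\zeta),$$

and all derivatives in $\zeta$ converge as well. For the total contraction $\sum_{l<n}w\circ T^l$ in place of $\Xi_n$, the limit is $\Lambda(\zeta V)$.

*Proof.* By Theorem 1, $A_\zeta$ inherits the resolvent bound $O(1/|\lambda|)$ for $|\lambda|\ge\Lambda_0$, $|\arg\lambda|\le3\pi/4$. Write $\mathcal L_\zeta^n$ as a Cauchy integral over $\partial\Omega_N$, with $z=1+\varepsilon^2\lambda$.

The part on $|z|=1-c_1$ is exponentially small in $n$. On the two rays we have $|z|^n\le e^{-n\varepsilon^2|\lambda|/2}$. For $0<t<\infty$, dominated convergence gives

$$\|\mathcal L_\zeta^n-\iota e^{tA_\zeta}\pi\|\to0,\qquad\|N^2(\mathcal L_\zeta-1)\mathcal L_\zeta^n-\iota A_\zeta e^{tA_\zeta}\pi\|\to0.\tag{20}$$

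Integrating instead around an eigenvalue of $A_\zeta$ gives $\|\Pi_N-\iota\Pi\pi\|\to0$ for the spectral projections. For large $N$, therefore, $\Pi\pi$ is injective on the range of $\Pi_N$. Since $\pi\iota\to1$ strongly, $\Pi_N\iota$ is also injective on the range of $\Pi$. The ranks are thus equal, and the eigenvalues converge with multiplicity.

For real $\zeta$, let $z_N=1+\varepsilon^2(\Lambda(\zeta)+o(1))$ be the resulting simple real eigenvalue, with projection $\Pi_N$. Take $n_1=\lceil t_1N^2\rceil$ with $t_1$ large. Then (20) gives $\|z_N^{-n_1}\mathcal L_\zeta^{n_1}-\Pi_N\|\le1/2$. Taking powers,

$$\|z_N^{-n}\mathcal L_\zeta^n-\Pi_N\|\le C'2^{-n/n_1}\qquad(n\ge n_1).\tag{21}$$

For $\zeta=0$, conservation of mass forces $z_N=1$. The eigenvector is then the unique physical measure by Theorem 2.2 of [8]. This proves (a), and it extends (20) to $t=\infty$ when $\zeta=0$.

For (b), apply Step 2 with $\lambda=\zeta=0$ and $g=-N^2(\mathcal L-1)f$. This $g$ is bounded by (20), which also identifies the limit. The claim is then (18). For the steady state take $g=0$.

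For (c), note that $\int e^{\zeta\Xi_n}d\mu=\int\mathcal L_\zeta^n1\,d\mu$ and apply (21). The coefficient $\varepsilon\int\Pi_N1\,d\mu$ has a positive limit. The eigenvalue $z_N$ is analytic in $\zeta$, and $N^2(z_N-1)$ converges locally uniformly near the real axis by Theorem 1(a). Hence the derivatives converge. Finally, $U_N(x)+V_Nx/N$ is bounded, so the total contraction equals $V_N\Xi_n+O(K)$. ∎

### C. Entropy balance

As in [4], the coarse-grained entropy of cell $m$ is $S_m=-\rho_m\ln\rho_m$, where $\rho_m=\langle f_m\rangle$. A prime on these quantities denotes the value one collision later. The entropy current is $j_m^{(s)}=-j_m(1+\ln\rho_m)$.

For a test function $\psi\in C^1(\mathbb R/\mathbb Z)$, define the flux to the thermostat and the entropy production by

$$\Phi_N(\psi)=-\int f\Big(\int_{\rm flight}\psi(\varepsilon x)E_N(x)\,dx\Big)d\mu ,$$

$$\Sigma_N(\psi)=\sum_m\psi(m\varepsilon)\big(S_m'-S_m+j_m^{(s)}-j^{(s)}_{m-1}\big)-\Phi_N(\psi).$$

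Thus $\Phi_N(1)=-\int fw\,d\mu$ is minus the mean contraction. By the formula for $\mathcal L$, it is also the one-step change of the Gibbs entropy $S^{(G)}=-\int f\ln f\,d\mu$. So $\Sigma_N(1)$ is the one-step increase of $\sum_mS_m-S^{(G)}$, which is the definition of entropy production in [4].

**Theorem 3.** In the setting of Theorem 2(b), suppose that $\rho_0$ is bounded away from zero. Then, for every $t\in(0,\infty]$,

$$N\Phi_N(\psi)\to\int\psi J\,dU,\qquad N\Sigma_N(\psi)\to\int\psi\,\frac{J^2}{D\rho}\,d\xi ,$$

where the integrals are over the circle. The other two terms of the balance also converge, and (1) holds in the sense of distributions with

$$s=-\rho\ln\rho,\qquad j^{(s)}=-J(1+\ln\rho),\qquad\Phi^{(th)}=J\,dU,\qquad\sigma^{(irr)}=\frac{J^2}{D\rho}.$$

*Proof.* The stationary density, given in (23) below, is bounded above and below by positive constants. Comparing $\rho_0$ with a multiple of it shows that $\rho(t)$ is bounded below. By Theorem 2(b), the $\rho_m$ are then bounded above and below, uniformly in $m$ and large $N$.

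Let $\dot f=N^2(\mathcal L-1)f$. By (20), $\|\dot f\|_N$ is bounded and $\pi\dot f\to\partial_t\rho$ in $L^2$. In particular $\max_m\|\dot f_m\|=O(\sqrt N)$. Taylor's formula gives

$$N^2(S_m'-S_m)=-\langle\dot f_m\rangle(1+\ln\rho_m)+O(\varepsilon^2\langle\dot f_m\rangle^2).$$

Hence $N\sum_m\psi(m\varepsilon)(S'_m-S_m)\to\int\psi\,\partial_ts$. After a summation by parts, Theorem 2(b) shows that $N$ times the current term tends to $-\int\psi'j^{(s)}$.

For the flux, put $\Psi(x)=-\int_0^x\psi(\varepsilon x')E_N(x')\,dx'$, so that $\Phi_N(\psi)=\int f(\Psi\circ T-\Psi)\,d\mu$. On $M_m$ write $\Psi=\Psi(m)+\Psi_1$. The remainder $\Psi_1$ is periodic and has $C^1$ norm $O(\delta_m)$ on $M_m$. Then

$$N\Phi_N(\psi)=\sum_mNj_m\,[\Psi(m+1)-\Psi(m)]+\varepsilon\sum_m\langle(\Psi_1\dot f)_m\rangle .$$

The last term is $O(KN^{-1/2})$. The currents $Nj_m$ converge uniformly to a continuous function. By (E1) and (E2), the measures $dU_N(N\xi)$ converge weakly to $dU$. The first sum therefore tends to $\int\psi J\,dU$.

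Finally, $\partial_t\rho=-J'$, and $\ln\rho=\ln u-U$ has bounded variation. Since $J$ is in $H^1$, the product rule gives

$$\partial_ts=J'(1+\ln\rho)=-\partial_\xi j^{(s)}+J\,dU-\frac{Ju'}{u}.$$

By (11), $-Ju'/u=J^2/(D\rho)$. This proves (1) and identifies the limit of $N\Sigma_N(\psi)$. ∎

Taking $\psi=1$, the total entropy production and the mean contraction differ by the time derivative of the total entropy. In the steady state both equal $JV$.

## IV. PERIODIC MODELS

### A. Steady state for arbitrary driving

Let $V>0$. In the steady state $J$ is constant. Integrating $u'=-Je^U/D$ over a period, with $u(\xi+1)=e^{-V}u(\xi)$, gives the classical formulas [13]

$$J=\frac{D(1-e^{-V})}{Z_U},\qquad Z_U=\int_0^1\!\!\int_0^1e^{U(\xi+\eta)-U(\xi)}\,d\eta\,d\xi,\tag{22}$$

$$\rho(\xi)=\frac1{Z_U}\int_0^1e^{U(\xi+\eta)-U(\xi)}\,d\eta.\tag{23}$$

To find $\Lambda(\zeta)$, let $\mathsf M(\lambda)$ be the matrix that propagates $(u,J)$ from $\xi=0$ to $\xi=1$ under

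$$u'=-e^UJ/D,\qquad J'=-\lambda e^{-U}u .$$

Its determinant is 1. The boundary conditions $u(1)=e^{-V-\zeta}u(0)$ and $J(1)=e^{-\zeta}J(0)$ then give

$$e^{V/2}\mathsf M_{11}(\lambda)+e^{-V/2}\mathsf M_{22}(\lambda)=2\cosh(\zeta+V/2).\tag{24}$$

The largest real root is $\Lambda(\zeta)$. It has the Gallavotti–Cohen symmetry $\zeta\to-V-\zeta$.

### B. Uniform driving (Model II)

For $U=-V\xi$ the steady density is constant, and

$$J=DV,\qquad JV=J^2/D,\qquad\Lambda(\zeta)=D\zeta(\zeta+V).$$

The variance rate of the number of turns is $2D$, and all higher cumulants vanish in the limit.

### C. Localized driving (Model III)

For $U=-V\lfloor\xi\rfloor$ we have $Z_U=(1+e^{-V})/2$. The steady profile is linear, and the density changes by the factor $e^V$ across the driven region. Furthermore,

$$J=2D\tanh\frac V2,\qquad JV=2J\,\mathrm{artanh}\frac J{2D}=\frac{J^2}D+\frac{J^4}{12D^3}+\dots\tag{25}$$

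The current saturates at $2D$, however large the voltage.

The first term of this series is the flux found in [4]. The expansion parameter used there, $av_0/2D$, equals $J/2D$ in the present units. It does not vanish in the macroscopic limit, so the higher terms survive.

Here $\mathsf M_{11}=\mathsf M_{22}=\cosh\sqrt{\lambda/D}$, and (24) becomes

$$\cosh\sqrt{\Lambda(\zeta)/D}=\frac{\cosh(\zeta+V/2)}{\cosh(V/2)}.$$

Expanding at $\zeta=0$ gives $\Lambda''(0)=2D-J^2/(6D)$. At equal nonzero current, the two models therefore differ in their fluctuations as well as in their dissipation.

### D. The two models are extremal

The average of $U(\xi+\eta)-U(\xi)$ over $\xi$ is $-V\eta$. By Jensen's inequality,

$$Z_U\ge\int_0^1e^{-V\eta}d\eta=\frac{1-e^{-V}}V ,$$

with equality only for linear $U$. Thus $J\le DV$, or equivalently $JV\ge J^2/D$, for every admissible field. Equality holds only for macroscopically uniform driving.

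Now let the field have one sign, so that $U$ is nonincreasing. For $0<\xi<\xi'<1$ put $a=U(\xi)-U(\xi')$, which lies in $[0,V]$. Rearranging (22) and using convexity,

$$Z_U=\iint_{0<\xi<\xi'<1}(e^{-a}+e^{a-V})\,d\xi\,d\xi'\le\frac{1+e^{-V}}2 .$$

Equality requires $a\in\{0,V\}$ almost everywhere, which means that $U$ has a single step per period. This proves (2) and identifies its cases of equality.

### E. A junction and the Peltier effect

A junction between two materials with different potential levels is modelled by a step $-V_0$ of $U$ at a point $\xi_0$. Since $u$ and $J$ are continuous, the densities on the two sides satisfy $\rho_+/\rho_-=e^{V_0}$, in transient as well as steady states.

By Theorem 3, $\Phi^{(th)}$ contains the singular term

$$-J\ln(\rho_+/\rho_-)\,\delta(\xi-\xi_0).$$

It is balanced exactly by the jump of the entropy current, while $\sigma^{(irr)}$ has no singular part. The heat exchanged at the junction is therefore reversible and changes sign with the current. This is the Peltier heat obtained in [4] for multibaker chains.

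## V. DISCUSSION

The local entropy balance of the isothermal multibaker models holds for a mechanical system, for every distribution of the driving with bounded variation. The phase-space contraction gives the flux to the thermostat, both locally and globally. It differs from the total entropy production whenever the total entropy is changing.

The equivalence of uniform and localized driving is a small-voltage property. At finite voltage a localized drive builds up a density gradient. Since the local production is $J^2/(D\rho)$, a nonuniform profile always dissipates more than a flat one at the same current and mass.

The proof never compares perturbed and unperturbed trajectories over long times, and it needs only the Hölder continuity (P3) of the transfer operator. Two exact identities take the place of a linear-response estimate: the invariance of $e^{-U_N}\mu$ in the channel and the conservation of mass. They also fix the matching conditions at a step of the potential.

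The results have several limitations. The particles are independent, the scatterers are periodic, and time is counted in collisions. The field points along the ring, depends only on $x$, and is weak on the scale of one flight. Since the thermostat fixes the speed, the temperature profiles and the Seebeck effect of [4] are not covered.
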